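\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\crefname{claim}{Claim}{Claims}
\crefname{fact}{Fact}{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Distributed graph isomorphism in a near-linear number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nodes of a network can decide any property of that network by sending all its edges to one place. In the CONGEST model this may take a quadratic number of rounds, and for isomorphism and symmetry no deterministic algorithm does substantially better. Levi and Medina showed that $O(n)$ randomised rounds suffice for isomorphism when one of the two graphs is known in full to some node. Without that assumption, the best available bound was $\tilde O(n^{3/2})$, a consequence of a recent streaming algorithm of Chen, Cheung, Hsiang and Tsai.

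We prove that in $O(n\log^3n)$ randomised rounds, every node can learn a canonical labelling and the full automorphism group of the network, or of any given subgraph of it. In particular, isomorphism of two unknown graphs can be decided in this many rounds. The bound is best possible up to logarithmic factors for finding an isomorphism, for finding an automorphism, and for deciding whether a subgraph has a nontrivial automorphism, even in networks of diameter three.
\end{abstract}
\maketitle

\section{Introduction}

Can the nodes of a network find its symmetries without any of them learning the network? We study this question in the standard CONGEST model of distributed computing~\cite{Pel00}. There is a connected graph $N$ on $n$ vertices, called the \emph{network}, whose vertices (or \emph{nodes}) have distinct $O(\log n)$-bit identifiers. In each round, a node may send a message of $O(\log n)$ bits to each of its neighbours. Local computation is free, and the cost of an algorithm is its number of rounds. As is usual for verification problems~\cite{DHK12}, the input is a spanning subgraph $G$ of $N$, and each node is told which of its incident edges belong to $G$. An important special case is $G=N$.

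Every problem can be solved in $O(n^2)$ rounds by collecting $G$ at one node, and symmetry is a well-known example where this seems hard to avoid. G\"o\"os and Suomela~\cite{GS16} proved that a locally checkable proof that a network has a nontrivial automorphism needs $\Omega(n^2)$ bits per node. Similarly, deterministic algorithms need $\Omega(n^2/\log n)$ rounds for isomorphism~\cite{LM20}; see also~\cite{CKP17}. These bounds come from the difficulty of testing two long strings for equality, which disappears once randomness is allowed. Levi and Medina~\cite{LM20} took advantage of this as follows.

\begin{theorem}[Levi and Medina]\label{thm:LM}
Suppose that some node is given a complete description of a graph $H$. Then one can decide whp\footnote{We say that an event holds \emph{with high probability}, or ``whp'', if it fails with probability $O(n^{-c})$, where $c$ is an arbitrarily large constant fixed in advance. Implicit constants may depend on $c$.} whether the network is isomorphic to $H$ in $O(n)$ rounds.
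\end{theorem}

The node holding $H$ obtains a fingerprint of the network and compares it with the fingerprints of all $n!$ relabellings of $H$. This approach needs somebody to know $H$. It does not apply to two unknown graphs, or to the automorphisms of a single unknown graph.

Very recently, Chen, Cheung, Hsiang and Tsai~\cite{CCHT26} gave a streaming algorithm which tests two unknown graphs for isomorphism, and even counts the isomorphisms, using $\tilde O(n^{3/2})$ bits. Their sketches are linear, so they can be added up along a spanning tree of $N$. This gives $\tilde O(n^{3/2})$ rounds, which is the best previous bound for general graphs that we know of.

\subsection{Canonical labelling and automorphisms}
We show that the assumption in \cref{thm:LM} can be removed at the cost of a polylogarithmic factor. In fact, we solve a more general problem. A \emph{canonical form} assigns to each $n$-vertex graph $G$ an isomorphic graph $\operatorname{can}(G)$ on $\{1,\dots,n\}$, which depends only on the isomorphism class of $G$. A \emph{canonical labelling} of $G$ is an isomorphism from $G$ to $\operatorname{can}(G)$.

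\begin{theorem}\label{thm:main}
There is a canonical form, and a randomised CONGEST algorithm running in $O(n\log^3 n)$ rounds, with the following property. For every network $N$ and every spanning subgraph $G$, whp all nodes output the same canonical labelling of $G$, and all nodes output the group $\Aut(G)$.
\end{theorem}

The canonical form does not depend on the network, the identifiers or the random choices. Note also that each node learns the whole group, although a node of bounded degree receives only $\tilde O(n)$ bits. So every node can tell whether $G$ is asymmetric, vertex-transitive or a Cayley graph, and can count its automorphisms.

\begin{corollary}\label{cor:iso}
Let $G$ and $H$ be spanning subgraphs of the network. In $O(n\log^3n)$ rounds, whp every node learns whether $G$ and $H$ are isomorphic, and learns the set of all isomorphisms between them.
\end{corollary}

\subsection{Lower bounds}
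Simple reductions show that \cref{thm:main} is optimal up to logarithmic factors. The following bounds hold for all randomised algorithms with success probability at least $2/3$.

\begin{theorem}\label{thm:lower}
The following hold even for networks of diameter three.
\begin{enumerate}
\item Deciding whether $G$ has a nontrivial automorphism requires $\Omega(n/(\log n)^{3/2})$ rounds.
\item Finding a nontrivial automorphism of $N$, or an isomorphism between two spanning subgraphs, requires $\Omega(n)$ rounds (for even $n$). This is so even if each node only has to output the identifier of its own image.
\end{enumerate}
\end{theorem}

So each of these three problems has round complexity $\tilde\Theta(n)$. The proof of the first part uses a subgraph $G\ne N$. For the decision problem on the network itself, we obtain a weaker polynomial bound.

\begin{theorem}\label{thm:lower-network}
Deciding whether $N$ has a nontrivial automorphism requires $\Omega(\sqrt n/\log n)$ rounds, even for networks of bounded diameter.
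\end{theorem}

\subsection{Key proof ideas}
We briefly describe the three ingredients in the proof of \cref{thm:main}.

\subsubsection{Trading density for bandwidth}
A graph with many edges is expensive to describe, but those edges can also carry messages. To exploit this, we partition $G$ into its maximal $k$-edge-connected subgraphs, for $k=1,2,4,\dots$. These nested partitions were used by Bencz\'ur and Karger~\cite{BK15} for cut sparsification, and they are preserved by all isomorphisms.

Inside a $k$-edge-connected part, only $O(kn)$ edges run between different parts of the next partition. On the other hand, a random edge-colouring splits the part into about $k/\log n$ connected spanning subgraphs, which can transmit in parallel. This way of broadcasting is based on Karger's sampling theorem~\cite{Kar99}; see~\cite{CGK14,CCDGL24}. The two factors of $k$ cancel, so each part can collect these $O(kn)$ edges at a leader in $\tilde O(n)$ rounds.

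We need the partitions exactly, since an approximation would not be preserved by isomorphisms. We find them by repeatedly removing spanning forests of random colour classes. This is a parallel version of the procedure for finding weak edges in~\cite{BK15}. (Guha, McGregor and Tench~\cite{GMT15} recover the same edges from linear sketches.)

\subsubsection{Short summaries of the symmetries of a part}
Each edge of $G$ is now known to some leader, but no leader need know much of $G$. We combine their knowledge by passing \emph{labelling cosets} from smaller parts to larger ones, in the spirit of Babai and Luks~\cite{BL83}. It would not be enough to pass on the isomorphism type of a part, because the edges leaving that part may be preserved by some of its automorphisms and not by others.

A generating set for the automorphism group can be far too long to send: a perfect matching with suitably marked edges already needs linearly many generators. However, the automorphism group of a graph is determined by its orbits on ordered pairs of vertices (it is \emph{2-closed} in the sense of Wielandt~\cite{Wie69}). These orbits are in turn determined by $O(\log n)$ suitable automorphisms, an observation familiar from randomised algorithms for permutation groups~\cite{BCFLS95}. So a part can be summarised with $O(\log^2 n)$ bits per vertex, however dense it is.

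\subsubsection{Ranking the parts}
Finally, the parts at each level need short names that identify their isomorphism types. Random fingerprints would serve for equality tests, but would make the canonical form depend on the coin flips. We instead sort the descriptions of the parts and use their ranks, as in the classical algorithm for tree isomorphism~\cite{AHU74}. Each comparison is made by binary search with fingerprints, as in~\cite{Nis93}.

\subsection{Further directions}
We have not determined the complexity of the two remaining decision problems. For deciding whether the network itself is symmetric, there is a gap between \cref{thm:lower-network} and \cref{thm:main}. We also have no near-linear lower bound for deciding isomorphism when no isomorphism has to be produced.

Our algorithm sends different messages along different edges at a node, and it uses the fact that the edges of $G$ are communication links. It would be interesting to know whether either feature is necessary. In particular, we do not know whether isomorphism can be decided with $\tilde O(n)$ bits of communication when the edges of both graphs are divided arbitrarily between two players.

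\subsection{Notation}
We write $V$ for the common vertex set of $N$ and $G$, write $G[C]$ for the subgraph induced by $C\subseteq V$, and write $[m]=\{1,\dots,m\}$. A \emph{word} is a string of $O(\log n)$ bits. Logarithms are natural unless a base is shown, and $\tilde O,\tilde\Theta$ hide polylogarithmic factors. Pairs and strings are ordered lexicographically. We assume throughout that $n$ is large.

\subsection{Organisation of the paper}
\Cref{sec:prelim} collects some general lemmas. In \cref{sec:decomposition} we compute the nested partitions, and in \cref{sec:canonical} we use them to define a canonical form. We prove \cref{thm:main,cor:iso} in \cref{sec:together}, and the lower bounds in \cref{sec:lower}.

\section{Basic notions and preliminary lemmas}\label{sec:prelim}

\subsection{Communication}
We use the following standard facts (see~\cite{Pel00}). In $O(n)$ rounds the nodes can build a rooted spanning tree of $N$, learn $n$, and rename themselves so that $V=[n]$. We assume that this has been done. In any subgraph, flooding the smallest identifier for $O(n)$ rounds tells each vertex the smallest vertex of its component, and produces a spanning forest rooted at these vertices. This uses only the edges of the subgraph, so it can be done simultaneously in any number of edge-disjoint subgraphs.

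\begin{fact}\label{fact:pipeline}
If the vertices of a rooted tree on at most $n$ vertices hold $W$ words in total, then all of these words can be delivered to the root, or to every vertex, in $O(n+W)$ rounds.
\end{fact}

To \emph{announce} a word is to deliver it to all nodes, using the spanning tree of $N$. Next, we show how to sort strings that are too long to announce.

\begin{lemma}\label{lem:sort}
Suppose that each of some set of nodes holds a binary string of length $M$, where $M\le n^3$ is known to all nodes. In $O(n\log^2n)$ rounds, whp every node learns the order of these strings, including which of them are equal.
\end{lemma}
\begin{proof}
Fix a prime $q$ with $n^{c+8}\le q\le 2n^{c+8}$ (taking $c$ to be an integer), and announce a uniformly random $x\in\mb F_q$. The fingerprint of a prefix $w_1\dots w_i$ is $\sum_{t\le i}w_tx^t\in\mb F_q$. Two different prefixes of the same length have the same fingerprint with probability at most $M/q$. There are at most $n^2M$ pairs of prefixes to consider, so with probability at least $1-n^{-c}$ there is no such collision.

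In that case, two strings can be compared by a binary search for their longest common prefix. This takes $O(\log n)$ steps, in each of which the two holders announce $O(1)$ words. By \cref{fact:pipeline}, any $n$ comparisons can be carried out together in $O(n\log n)$ rounds, with all nodes learning the outcomes. Now simulate a sorting network of depth $O(\log n)$, which exists by~\cite{AKS83}. Finally, announce the fingerprints of the full strings, to identify the equal ones.
\end{proof}

\subsection{Edge-connectivity}
A multigraph is \emph{$k$-edge-connected} if every partition of its vertices into two nonempty sets is crossed by at least $k$ edges. In particular, a single vertex is $k$-edge-connected for all $k$.

\begin{definition}
A \emph{$k$-component} of a multigraph is a maximal set of vertices inducing a $k$-edge-connected multigraph.
\end{definition}

If two intersecting sets both induce $k$-edge-connected multigraphs, then so does their union. Hence the $k$-components partition the vertex set. The next lemma is standard~\cite{BK15}.

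\begin{lemma}\label{lem:sparse}
Any $m\ge2$ distinct $k$-components can be divided into two nonempty groups with fewer than $k$ edges between the groups. Consequently, at most $(k-1)(m-1)$ edges join two different members of these $m$ components.
\end{lemma}
\begin{proof}
By maximality, the union of the $m$ components has a cut with fewer than $k$ edges. Such a cut cannot split a $k$-component, which proves the first statement. The second follows by induction on $m$.
\end{proof}

We also need the cut-counting theorem of Karger and Stein~\cite{KS96}.

\begin{theorem}\label{thm:cuts}
Let $\alpha,k\ge1$ be integers. A $k$-edge-connected graph on at most $n$ vertices has at most $n^{2\alpha}$ cuts with at most $\alpha k$ edges.
\end{theorem}

\begin{lemma}\label{lem:gather}
Let $k\in[n]$ and $b\ge1$. Suppose that all nodes know a family of disjoint sets $C\subseteq V$, each inducing a $k$-edge-connected subgraph of $G$, and that each node holds at most $kb$ words. In $O(nb\log n)$ rounds, whp the smallest vertex of each set $C$ learns all the words held in $C$.
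\end{lemma}
\begin{proof}
Let $a=c+7$ and $t=\max\{1,\lfloor k/(a\log n)\rfloor\}$, so that $k/t=O(\log n)$. Give each edge of each $G[C]$ one of $t$ colours, independently and uniformly. (Here and later, the smaller endpoint of an edge chooses its colour.)

We claim that whp every colour class forms a connected spanning subgraph of every $G[C]$. This is clear if $t=1$. Otherwise $k/t\ge a\log n$, so a cut with at least $ik$ edges misses a given colour with probability at most $e^{-ik/t}\le n^{-ai}$. Group the cuts according to the integer $i\ge1$ for which their size lies in $[ik,(i+1)k)$. By \cref{thm:cuts}, a given colour fails for a given $C$ with probability at most
\[\sum_{i\ge1}n^{2(i+1)}n^{-ai}\le 2n^{-c-3}.\]
A union bound over at most $n^2$ choices of a set and a colour proves the claim.

Now build a spanning tree of each colour in each $C$, rooted at the smallest vertex of $C$. Each node divides its words as evenly as possible among its $t$ trees. Each tree then has $O(nb\log n)$ words to carry. The trees are edge-disjoint, so we can apply \cref{fact:pipeline} to all of them at once.
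\end{proof}

\subsection{Orbits of permutation groups}
The following well-known lemma will make our summaries short.

\begin{lemma}\label{lem:orbits}
Let $\Gamma$ be a group of permutations of a set $C$ with $|C|\le n$, and let $r=\lceil5\log_2n\rceil$. There are $\sigma_1,\dots,\sigma_r\in\Gamma$ such that $\langle\sigma_1,\dots,\sigma_r\rangle$ has the same orbits on $C\times C$ as $\Gamma$.
\end{lemma}
\begin{proof}
All orbits in this proof are on $C\times C$. For a subgroup $\Delta\le\Gamma$, let $e(\Delta)$ be the number of $\Delta$-orbits minus the number of $\Gamma$-orbits. If a $\Gamma$-orbit consists of $t$ different $\Delta$-orbits, then at least $t-1$ of them occupy at most half of it. So there are at least $e(\Delta)$ such small $\Delta$-orbits in total.

A uniformly random $\sigma\in\Gamma$ sends a given point to a uniformly random point of its $\Gamma$-orbit. Thus each small orbit is merged with another orbit in $\langle\Delta,\sigma\rangle$ with probability at least $1/2$. If $s$ orbits take part in merges, the number of orbits falls by at least $s/2$. Hence some $\sigma$ satisfies $e(\langle\Delta,\sigma\rangle)\le\frac34e(\Delta)$. Starting from the trivial group, after $r$ such steps we have $e(\Delta)\le(3/4)^rn^2<1$.
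\end{proof}

\section{Finding the decomposition}\label{sec:decomposition}

\begin{definition}\label{def:parts}
Let $J=\lceil\log_2n\rceil$. For $0\le j\le J$, let $\mc P_j$ be the partition of $V$ into the $2^j$-components of $G$, and let $\mc P_{-1}=\{V\}$. A member of $\mc P_j$ is a \emph{part at level $j$}. (If a set occurs at several levels, we regard its occurrences as different parts.) The \emph{leader} of a part is its smallest vertex.

For $j<J$, the \emph{children} of $C\in\mc P_j$ are the members of $\mc P_{j+1}$ contained in $C$. The \emph{cross edges} of $C$ are the edges of $G[C]$ joining different children.
\end{definition}

The parts at level $J$ are singletons. For $j<J$, the children of $C\in\mc P_j$ partition $C$, and they are exactly the $2^{j+1}$-components of $G[C]$. In particular, they are determined by the graph $G[C]$ and the level $j$.

\begin{proposition}\label{prop:decomposition}
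In $O(n\log^3n)$ rounds, whp all nodes learn all the partitions $\mc P_j$, and the leader of each part learns the cross edges of that part.
\end{proposition}
\begin{proof}
The parts at level $0$ are the connected components of $G$, so $\mc P_0$ can be found and announced in $O(n)$ rounds. The part at level $-1$ has no cross edges. It remains to show that for $0\le j<J$, if $\mc P_j$ is known to all nodes, then whp we can find $\mc P_{j+1}$ and the cross edges at level $j$ in $O(n\log^2n)$ rounds.

Let $k=2^j$ and $K=2k$. We describe the procedure for one part $C\in\mc P_j$. Until the final announcement it uses only edges of $G[C]$, so all parts can run it simultaneously.

\step{Step 1: Removing random forests.}
Let $T=\lceil(c+3)\log_{3/2}n\rceil$. Starting from $G[C]$, repeat the following $T$ times. Colour the remaining edges independently and uniformly with $2K$ colours. Find a rooted spanning forest of each colour class (that is, a spanning tree of each of its components), and remove the edges of all these forests. Removed edges are ignored in later repetitions, but remain available for communication.

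The colour classes are edge-disjoint, so each repetition takes $O(n)$ rounds. Let $L$ be the set of all removed edges. Each edge of $L$ is recorded by its endpoint further from the root of the relevant tree, so each vertex records at most $2KT=O(k\log n)$ edges.

\step{Step 2: No cross edge survives.}
The nodes do not yet know which edges are cross edges, but we can use these edges in the analysis.

\begin{claim}\label{claim:peel}
Condition on the outcomes of all earlier repetitions, and suppose that $s$ cross edges remain. Then the next repetition removes at least $s/3$ cross edges in expectation.
\end{claim}
\begin{proof}[Proof of claim]
Let $Q$ be the multigraph whose vertices are the children of $C$ and whose edges are the remaining cross edges. By \cref{lem:sparse}, every nonempty sub-multigraph of $Q$ has a vertex of degree less than $2K$. Repeatedly delete such a vertex, directing its edges away from it. This gives an acyclic orientation of $Q$ in which all out-degrees are less than $2K$.

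Call an edge of $Q$ \emph{lonely} if no other edge with the same tail receives the same colour. Each edge is lonely with probability at least
\[\Big(1-\frac1{2K}\Big)^{2K-1}\ge\frac1e>\frac13.\]
The lonely edges of a fixed colour form a forest in $Q$. Indeed, since the orientation is acyclic, any cycle (including a pair of parallel edges) contains two edges with the same tail.

Let $F$ be the spanning forest removed from that colour class. It contains a path between the endpoints of every edge of that colour. So, in $Q$, the cross edges of $F$ connect the endpoints of every lonely edge of that colour. As these lonely edges form a forest, $F$ has at least as many cross edges as there are lonely edges of that colour. Summing over the colours proves the claim.
\end{proof}

By \cref{claim:peel}, the expected number of cross edges surviving all $T$ repetitions, over all parts at level $j$, is at most $n^2(2/3)^T\le n^{-c-1}$. So whp none survives, and we assume this from now on.

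\step{Step 3: Collecting the removed edges.}
Call the components of $G[C]-L$ \emph{clusters}. In $O(n)$ rounds, each vertex learns the smallest vertex of its cluster. Now apply \cref{lem:gather} with $b=O(\log n)$. In $O(n\log^2n)$ rounds, whp the leader of $C$ learns $L$ and the partition of $C$ into clusters.

\step{Step 4: Recovering the children.}
Let $R$ be obtained from $G[C]$ by contracting each cluster to a vertex, keeping parallel edges and deleting loops. Every edge between different clusters belongs to $L$, so the leader knows $R$. By Step 2, each child of $C$ is a union of clusters.

We claim that the $K$-components of $R$ are exactly the images of the children. The image of a child is $K$-edge-connected, because each of its cuts comes from a cut of that child. Conversely, suppose that a set $U\subseteq V(R)$ meets the images of at least two children. Applying \cref{lem:sparse} to the children whose images it meets gives a cut of $R[U]$ with fewer than $K$ edges. So $R[U]$ is not $K$-edge-connected, which proves the claim.

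The leader can therefore compute the children of $C$. It also knows the cross edges, since they all lie in $L$. Finally, the leaders announce $\mc P_{j+1}$, which takes $O(n)$ rounds by \cref{fact:pipeline}.
\end{proof}

\section{A canonical form}\label{sec:canonical}

There is no communication or randomness in this section. For each part $C$ we define a positive integer $\rho(C)$, called its \emph{rank}, and a nonempty set $\Lambda(C)$ of bijections $C\to[|C|]$. Once $\Lambda(C)$ is defined, we set
\[\omega_C(u,v)=\min_{\lambda\in\Lambda(C)}(\lambda(u),\lambda(v))\qquad\text{for }u,v\in C.\]

\begin{definition}\label{def:canonical}
For a part $C$ at level $J$, let $\rho(C)=1$, and let $\Lambda(C)$ consist of the unique bijection $C\to[1]$. Now let $j<J$, and suppose that the definitions have been made at level $j+1$. For $C\in\mc P_j$, colour the ordered pairs of vertices of $C$ (including those with $u=v$) by
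\[
\chi_C(u,v)=\begin{cases}
(\rho(D),\omega_D(u,v))&\text{if $u$ and $v$ lie in the same child $D$,}\\
1&\text{if $uv$ is a cross edge of $C$,}\\
0&\text{otherwise.}
\end{cases}
\]
For a bijection $\lambda:C\to[|C|]$, let $w(C,\lambda)$ be the binary string which records $|C|$ and then the colours $\chi_C(\lambda^{-1}(a),\lambda^{-1}(b))$, in order of $(a,b)$. We use a fixed-length encoding of integers and colours, and pad with zeros to a length $M=O(n^2\log n)$ depending only on $n$.

Let $w(C)=\min_\lambda w(C,\lambda)$, and let $\Lambda(C)$ be the set of bijections attaining this minimum. Let $\rho(C)$ be the position of $w(C)$ in the increasing list of distinct strings $w(C')$ with $C'\in\mc P_j$.
\end{definition}

The colouring $\chi_C$ replaces the edges inside each child by information about the symmetries of that child. The next lemma shows that this does not change the isomorphisms.

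\begin{lemma}\label{lem:faithful}
Let $C,C'\in\mc P_j$, and let $f:C\to C'$ be a bijection. The following are equivalent, with \textup{(b)} omitted when $j=J$.
\begin{enumerate}
\item[(a)] $f$ is an isomorphism from $G[C]$ to $G[C']$.
\item[(b)] $\chi_{C'}(f(u),f(v))=\chi_C(u,v)$ for all $u,v\in C$.
\item[(c)] $\rho(C)=\rho(C')$, and $\omega_{C'}(f(u),f(v))=\omega_C(u,v)$ for all $u,v\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use downward induction on $j$. For $j=J$, both (a) and (c) always hold. So let $j<J$.

Suppose that (a) holds. The children of $C$ and $C'$ are the $2^{j+1}$-components of $G[C]$ and $G[C']$. Hence $f$ maps each child of $C$ isomorphically onto a child of $C'$, and maps cross edges onto cross edges. Applying (c) at level $j+1$ to the children gives (b).

Suppose that (b) holds. The colour of a pair shows whether its vertices lie in the same child, so $f$ maps children onto children. Its restriction to each child satisfies (c) at level $j+1$, and is therefore an isomorphism. Since $f$ also preserves the colours $0$ and $1$, we obtain (a). Thus (a) and (b) are equivalent.

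Next, (b) implies that $w(C',\lambda')=w(C,\lambda'\circ f)$ for every bijection $\lambda':C'\to[|C'|]$. It follows that $w(C)=w(C')$ and $\Lambda(C)=\{\lambda'\circ f:\lambda'\in\Lambda(C')\}$, which gives (c).

Finally, suppose that (c) holds, so $w(C)=w(C')$. For any $\lambda\in\Lambda(C)$ and $\lambda'\in\Lambda(C')$, the map $(\lambda')^{-1}\circ\lambda$ satisfies (b), and hence (a). Therefore all the labelled graphs $\lambda(G[C])$ and $\lambda'(G[C'])$ are one and the same graph $Z$. It follows that $u,v\in C$ are adjacent in $G$ if and only if the two entries of $\omega_C(u,v)$ are adjacent in $Z$, and likewise for $C'$. This gives (a).
\end{proof}

\begin{corollary}\label{cor:coset}
For every part $C$ and every $\lambda\in\Lambda(C)$, we have $\Lambda(C)=\lambda\circ\Aut(G[C])$. Moreover, setting $\operatorname{can}(G)=\lambda(G)$ for $\lambda\in\Lambda(V)$, where $V$ is the part at level $-1$, defines a canonical form.
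\end{corollary}
\begin{proof}
The first statement is trivial at level $J$. At other levels, $w(C,\lambda')=w(C,\lambda)$ if and only if $\lambda^{-1}\circ\lambda'$ preserves $\chi_C$, so it follows from \cref{lem:faithful}. In particular, $\lambda(G)$ does not depend on the choice of $\lambda\in\Lambda(V)$.

The partitions $\mc P_j$ and the objects in \cref{def:canonical} are defined without reference to the names of the vertices. So if $g$ is an isomorphism from $G$ to $G'$, the set $\Lambda(V)$ for $G'$ is obtained from the corresponding set for $G$ by composing with $g^{-1}$. Hence $\operatorname{can}(G')=\operatorname{can}(G)$.
\end{proof}

\section{Putting everything together}\label{sec:together}

Let $r=\lceil5\log_2n\rceil$, as in \cref{lem:orbits}.

\begin{definition}
A \emph{summary} of a part $C$ consists of its rank $\rho(C)$, one labelling $\lambda_C\in\Lambda(C)$, and $r$ automorphisms of $G[C]$ generating a group with the same orbits on $C\times C$ as $\Aut(G[C])$.
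\end{definition}

Summaries exist by \cref{lem:orbits}, and a summary of $C$ has $O(|C|\log n)$ words. Crucially, it determines $\omega_C$. Indeed, by \cref{cor:coset}, $\omega_C(u,v)$ is the minimum of $(\lambda_C(u'),\lambda_C(v'))$ over all pairs $(u',v')$ in the orbit of $(u,v)$ under $\Aut(G[C])$, and this orbit can be computed from the $r$ given automorphisms.

\begin{proof}[Proof of \cref{thm:main}]
First apply \cref{prop:decomposition}. We then arrange, for $j=J,J-1,\dots,-1$ in turn, that all nodes know the same summary of each part at level $j$. This is trivial for $j=J$. Suppose that it has been achieved at level $j+1$.

\step{Step 1: Local computation.}
The leader of $C\in\mc P_j$ knows the children of $C$, their summaries, and the cross edges of $C$. It therefore knows $\chi_C$, and can compute $w(C)$ and $\Lambda(C)$. By \cref{lem:faithful}, it can also compute $\Aut(G[C])$, as the group of permutations preserving $\chi_C$. It chooses some $\lambda_C\in\Lambda(C)$, and chooses $r$ automorphisms as in \cref{lem:orbits}.

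\step{Step 2: Announcing the symmetries.}
Each leader announces its chosen labelling and automorphisms. The parts at level $j$ are disjoint, so there are $O(n\log n)$ words in total. This takes $O(n\log n)$ rounds by \cref{fact:pipeline}.

\step{Step 3: Computing the ranks.}
Apply \cref{lem:sort} to the strings $w(C)$ for $C\in\mc P_j$, which are held by distinct leaders. In $O(n\log^2n)$ rounds, whp all nodes learn every rank $\rho(C)$. This completes the summaries at level $j$.

\medskip
There are $O(\log n)$ levels, so the total number of rounds is $O(n\log^3n)$, and whp all steps succeed. At the end, every node has a summary of $V$. By \cref{cor:coset}, $\lambda_V$ is a canonical labelling of $G$.

Every node also knows the orbits of $\Aut(G)$ on $V\times V$. The set of adjacent ordered pairs is a union of these orbits. So a permutation of $V$ is an automorphism of $G$ if and only if it maps each orbit to itself, and every node can compute $\Aut(G)$.
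\end{proof}

\begin{proof}[Proof of \cref{cor:iso}]
Use \cref{thm:main} to obtain canonical labellings $\lambda$ of $G$ and $\mu$ of $H$, together with $\Aut(G)$. The graphs are isomorphic if and only if $\lambda(G)=\mu(H)$. In that case the set of isomorphisms is $\mu^{-1}\circ\lambda\circ\Aut(G)$.

To test the equality, associate with a graph on $[n]$ the polynomial $\sum x^{an+b}$, where the sum is over its edges $ab$ with $a<b$. Announce a random $x\in\mb F_q$, with $q$ as in \cref{lem:sort}. The term for each edge of $\lambda(G)$ or $\mu(H)$ can be computed by one of its endpoints, so both polynomials can be evaluated in $O(n)$ rounds by summing along the spanning tree of $N$. If the polynomials differ, their values agree with probability at most $2n^2/q$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We use the usual simulation argument. Divide the nodes between two players, Alice and Bob, so that each player knows the inputs of their own nodes. If $s$ edges of $N$ run between the two sides, then the players can simulate a $T$-round algorithm using $O(sT\log n)$ bits of communication. We need two known bounds for randomised protocols with error at most $1/3$.

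\begin{theorem}\label{thm:cc}\leavevmode
\begin{enumerate}
\item If Alice holds $X\subseteq[m]$ and Bob holds $Y\subseteq[m]$, then deciding whether $X\cap Y=\emptyset$ requires $\Omega(m)$ bits~\cite{KS92,Raz92}.
\item If Alice holds $X\in\mb F_2^{d\times d}$ and Bob holds $Y\in\mb F_2^{d\times d}$, then deciding whether $X+Y$ is singular requires $\Omega(d^2)$ bits~\cite{SW12}.
\end{enumerate}
\end{theorem}

We also use the fact that almost all graphs are connected and asymmetric~\cite{ER63}.

\begin{proof}[Proof of \cref{thm:lower}]
For (1), let $\ell=\lceil2\sqrt{\log_2n}\rceil$ and $m=\lfloor n/(2\ell)\rfloor-1$. There are $(1-o(1))2^{\binom\ell2}/\ell!=n^{2-o(1)}$ isomorphism classes of connected asymmetric graphs on $\ell$ vertices. So we can fix $3m$ pairwise non-isomorphic such graphs $F_i,F_i',F_i''$, for $i\in[m]$.

Give each player $m$ blocks of $\ell$ nodes. Give Alice the remaining nodes as well, of which there are at least $2\ell$. The network consists of a clique on each side and one edge between the sides. On her $i$-th block Alice places $F_i$ if $i\in X$, and $F_i'$ otherwise. On his $i$-th block Bob places $F_i$ if $i\in Y$, and $F_i''$ otherwise. On the remaining nodes Alice places a fixed connected asymmetric graph.

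The resulting graph $G$ has a nontrivial automorphism if and only if two of its components are isomorphic, which happens if and only if $X\cap Y\ne\emptyset$. By \cref{thm:cc}(1), we must have $T\log n=\Omega(n/\sqrt{\log n})$.

For (2), let $n=2m$. Take an asymmetric graph on $m-1$ vertices with no dominating vertex, and add a dominating vertex to obtain an asymmetric graph $F$. Alice's side carries a fixed copy of $F$. Bob's side carries a copy $\pi(F)$, where $\pi$ is a uniformly random bijection sending the dominating vertex to a fixed node. Form $N$ by joining the two dominating vertices.

The only nontrivial automorphism of $N$ acts as $\pi$ on Alice's side. The same is true of every isomorphism from the spanning subgraph formed by Alice's copy to the spanning subgraph formed by Bob's copy. So in either problem, the outputs of Alice's nodes must determine $\pi$. Fix the random choices of the algorithm so that it succeeds for at least $2/3$ of the $(m-1)!$ choices of $\pi$. Alice's outputs depend only on the $O(T\log n)$ bits crossing the middle edge, so $T\log n=\Omega(n\log n)$.
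\end{proof}

For the last proof, we encode a system of linear equations using the parity gadget of Cai, F\"urer and Immerman~\cite{CFI92}.

\begin{proof}[Proof of \cref{thm:lower-network}]
Let $d=\lfloor\sqrt{n/100}\rfloor$, and suppose that Alice and Bob hold $X,Y\in\mb F_2^{d\times d}$. We describe Alice's side. Bob constructs his side in the same way from $Y$.

\step{Step 1: A linear system.}
Introduce variables $o$, $v_j$ (for $j\in[d]$) and $s_{i,j}$ (for $i\in[d]$ and $0\le j\le d$) over $\mb F_2$. The variables $o$ and $s_{i,0}$ are \emph{pinned}, meaning that they must be zero. For $i,j\in[d]$, impose the equation
\[s_{i,j}+s_{i,j-1}+v_j=0\quad\text{if }X_{ij}=1,\qquad\qquad s_{i,j}+s_{i,j-1}+o=0\quad\text{if }X_{ij}=0.\]
Each vector $v\in\mb F_2^d$ extends to exactly one solution, in which $s_{i,d}=(Xv)_i$.

\step{Step 2: The network.}
For each variable $x$ create two vertices $x^0,x^1$. For each equation $x+y+z=0$ create four vertices, indexed by the triples $(\alpha,\beta,\gamma)\in\mb F_2^3$ with sum zero, and join the vertex $(\alpha,\beta,\gamma)$ to $x^\alpha$, $y^\beta$ and $z^\gamma$.

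Divide these vertices into \emph{classes}. The four vertices of an equation form a class, the two vertices of an unpinned variable form a class, and each vertex of a pinned variable forms a class by itself. There are $2d^2+3d+2$ classes. Add a path, join its $t$-th vertex to all vertices of the $t$-th class for each $t\le 2d^2+3d+2$, and add an \emph{apex} adjacent to every vertex of the path. Alice's path has $10d^2$ vertices. Bob's path uses all the nodes that are left over, and is longer than Alice's.

Finally, join each of Alice's vertices $v_j^\alpha$ and $s_{i,d}^\alpha$ to the vertex with the same name on Bob's side. There are $4d$ edges between the sides. Every vertex is within distance two of an apex, and the apexes are at distance five, so the diameter is bounded.

\step{Step 3: The automorphisms.}
The two apexes have different degrees, both at least $10d^2$, while every other vertex has degree at most $2d^2+2$. So an automorphism fixes each apex, and preserves each path. It cannot reverse a path, since the two ends have different degrees. It therefore fixes every path vertex and preserves every class.

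Give a variable the value $1$ if the automorphism exchanges its two vertices, and $0$ otherwise. Pinned variables get the value $0$. These exchanges extend to the four vertices of an equation if and only if the values satisfy that equation, and the extension is then unique. The edges between the sides are preserved if and only if the two sides give the same values to each $v_j$ and each $s_{i,d}$.

Thus the automorphisms of $N$ correspond bijectively to the vectors $v$ with $Xv=Yv$. In particular, $N$ has a nontrivial automorphism if and only if $X+Y$ is singular. By \cref{thm:cc}(2), we have $dT\log n=\Omega(d^2)$, and so $T=\Omega(\sqrt n/\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHU74} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman, \emph{The design and analysis of computer algorithms}, Addison-Wesley, 1974.

\bibitem{AKS83} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{Sorting in $c\log n$ parallel steps}, Combinatorica \textbf{3} (1983).

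\bibitem{BCFLS95} L.~Babai, G.~Cooperman, L.~Finkelstein, E.~Luks and \'A.~Seress, \emph{Fast Monte Carlo algorithms for permutation groups}, J. Comput. System Sci. \textbf{50} (1995).

\bibitem{BL83} L.~Babai and E.~M. Luks, \emph{Canonical labeling of graphs}, STOC 1983.

\bibitem{BK15} A.~A. Bencz\'ur and D.~R. Karger, \emph{Randomized approximation schemes for cuts and flows in capacitated graphs}, SIAM J. Comput. \textbf{44} (2015).

\bibitem{CFI92} J.-Y. Cai, M.~F\"urer and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992).

\bibitem{CGK14} K.~Censor-Hillel, M.~Ghaffari and F.~Kuhn, \emph{Distributed connectivity decomposition}, PODC 2014.

\bibitem{CKP17} K.~Censor-Hillel, S.~Khoury and A.~Paz, \emph{Quadratic and near-quadratic lower bounds for the CONGEST model}, DISC 2017.

\bibitem{CCDGL24} S.~Chandra, Y.-J. Chang, M.~Dory, M.~Ghaffari and D.~Leitersdorf, \emph{Fast broadcast in highly connected networks}, SPAA 2024.

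\bibitem{CCHT26} Y.-A. Chen, T.-M. Cheung, Y.~Hsiang and M.-T. Tsai, \emph{A polynomial randomized--deterministic space separation for streaming graph isomorphism}, arXiv:2612.18900.

\bibitem{DHK12} A.~Das Sarma, S.~Holzer, L.~Kor, A.~Korman, D.~Nanongkai, G.~Pandurangan, D.~Peleg and R.~Wattenhofer, \emph{Distributed verification and hardness of distributed approximation}, SIAM J. Comput. \textbf{41} (2012).

\bibitem{ER63} P.~Erd\H os and A.~R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. \textbf{14} (1963).

\bibitem{GS16} M.~G\"o\"os and J.~Suomela, \emph{Locally checkable proofs in distributed computing}, Theory Comput. \textbf{12} (2016).

\bibitem{GMT15} S.~Guha, A.~McGregor and D.~Tench, \emph{Vertex and hyperedge connectivity in dynamic graph streams}, PODS 2015.

\bibitem{KS92} B.~Kalyanasundaram and G.~Schnitger, \emph{The probabilistic communication complexity of set intersection}, SIAM J. Discrete Math. \textbf{5} (1992).

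\bibitem{Kar99} D.~R. Karger, \emph{Random sampling in cut, flow, and network design problems}, Math. Oper. Res. \textbf{24} (1999).

\bibitem{KS96} D.~R. Karger and C.~Stein, \emph{A new approach to the minimum cut problem}, J. ACM \textbf{43} (1996).

\bibitem{LM20} R.~Levi and M.~Medina, \emph{Distributed testing of graph isomorphism in the CONGEST model}, arXiv:2003.00468.

\bibitem{Nis93} N.~Nisan, \emph{The communication complexity of threshold gates}, in Combinatorics, Paul Erd\H os is eighty, vol.~1, 1993.

\bibitem{Pel00} D.~Peleg, \emph{Distributed computing: a locality-sensitive approach}, SIAM, 2000.

\bibitem{Raz92} A.~A. Razborov, \emph{On the distributional complexity of disjointness}, Theoret. Comput. Sci. \textbf{106} (1992).

\bibitem{SW12} X.~Sun and C.~Wang, \emph{Randomized communication complexity for linear algebra problems over finite fields}, STACS 2012.

\bibitem{Wie69} H.~Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, lecture notes, Ohio State University, 1969.

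\end{thebibliography}

\end{document}
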